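\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}_{\mathbb{A}_q}}
\newcommand{\cube}{\underline{2}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\qTHH}{\mathrm{qTHH}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
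\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A quantum group action on annular Khovanov spectra]{A quantum group action on quantum topological Hochschild homology and annular Khovanov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmechet, Gerhardt, and Willis identified the quantum topological Hochschild homology of the spectral Chen-Khovanov bimodules with the quantum annular Khovanov spectrum, and asked whether it carries an action of $U_q(\slt)$. We show that it does. We construct a flat lift of Lusztig's integral form, including divided powers, to the spherical group ring. This lift acts coherently, and the resulting module is an invariant of annular links. This proves a conjecture of Akhmechet, Krushkal, and Willis, and at $q=1$ it realizes the $\slt$ relations on the annular Khovanov spectrum.
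\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G=\langle q\rangle$ be a cyclic group, finite or infinite, and write $\kk=\Z[G]$ and $R=\Sph[G]$. To a link $L$ in the thickened annulus, Beliakova, Putyra, and Wehrli \cite{BPW} associate a $\kk$-module $Kh_{\mathbb{A}_q}(L)$, its \emph{quantum annular homology}, together with an action of $U_q(\slt)$. For $q=1$ this is the $\slt$ action of Grigsby, Licata, and Wehrli \cite{GLW} on annular Khovanov homology.

Stable homotopy refinements of $Kh_{\mathbb{A}_q}(L)$ were built by Akhmechet, Krushkal, and Willis \cite{AKW} for finite $G$, and by Cantero-Mor\'an, Garc\'ia-Rodrigo, and Silvero \cite{CGS} for infinite $G$. Akhmechet, Gerhardt, and Willis \cite{AGW} define a refinement $\X(L)$ for every $G$, which agrees with that of \cite{AKW} when $G$ is finite. Their main theorem \cite[Theorem 1.1]{AGW} is an equivalence of $R$-modules
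\begin{equation}\label{eq:AGW}
\qTHH(\mathcal{A}^n\wedge R;\mathcal{X}_{CK}(T)\wedge R)\simeq \X(L).
\end{equation}
Here $T$ is an $(n,n)$-tangle with closure $L$, and $\mathcal{A}^n$ and $\mathcal{X}_{CK}(T)$ are the spectral platform algebra and tangle bimodule of Lawson, Lipshitz, and Sarkar \cite{LLSCK}.

The quantum group is missing from \eqref{eq:AGW}. It was conjectured in \cite[Conjecture 1.4]{AKW} that its action lifts to the spectrum, and \cite[Question 1.3]{AGW} asks whether it acts naturally on the left-hand side. Two partial results are known. The generator $K$ was lifted in \cite{AKW}. For $G=\{1\}$, each of $E$, $F$, and $H$ was lifted in \cite{AKWsl2} using framed flow categories, and the relations among the lifts were left open. To our knowledge, no lift of $E$ or $F$ has been constructed for nontrivial $G$.

In this paper we lift the whole action. A nonzero finite spectrum is never an $H\Z$-module, so a coherent action requires a lift of the algebra as well. Let $\dot U$ be Lusztig's modified integral form of $U_q(\slt)$ \cite[Chapter 23]{Lus}, with scalars extended to $\kk$. It is generated by weight idempotents $1_\lambda$ and divided powers $E^{(a)}1_\lambda$, $F^{(a)}1_\lambda$. Let $S_n$ be its image in the endomorphisms of the sum of the first $n+1$ tensor powers of the fundamental representation. This is a generalized $q$-Schur algebra. The completion $\widehat U=\lim_n S_n$ receives ring maps from $\dot U$ and from the unital form generated by $E^{(a)},F^{(a)},K^{\pm1}$. Throughout, algebras in spectra are $\mathbb{E}_1$-algebras and modules are homotopy coherent. Our first main result strengthens \eqref{eq:AGW} as follows.

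\begin{theorem}\label{thm:main}
For every cyclic group $G$ there is a flat $R$-algebra $\UU$ with $\pi_*\UU\cong\widehat U\otimes\pi_*\Sph$ such that, for every $(n,n)$-tangle $T$ with closure $L$, the spectrum
\[
\qTHH(\mathcal{A}^n\wedge R;\mathcal{X}_{CK}(T)\wedge R)\simeq \X(L)
\]
is a left $\UU$-module with the following properties.
\begin{enumerate}
\item The induced action on $Kh_{\mathbb{A}_q}(L)$ is that of \cite{BPW}. The action preserves the quantum grading, and $1_\lambda$ projects to the summand $\X(L;\lambda)$ in annular degree $\lambda$.
\item Up to equivalence, the $\UU$-module depends only on the isotopy class of $L$. The map associated with a sequence of births, deaths, saddles, Reidemeister moves, and moves across the seam lifts to a map of $\UU$-modules.
\item The action factors through an $R$-algebra $\UU_n$ with $\pi_0\UU_n=S_n$, which is a free $R$-module of rank $\sum_{m\le n}(m+1)^2$.
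\end{enumerate}
\end{theorem}

Our second main result removes the completion. We regard $\dot U$ as a $\kk$-linear category whose objects are the weights.

\begin{theorem}\label{thm:dot}
There is a category $\dot\UU$ enriched in $R$-modules, with object set $\Z$, whose morphism spectra are free $R$-modules and for which $\pi_0\dot\UU=\dot U$. The spectra $\X(L;\lambda)$ form a $\dot\UU$-module which lifts the action of $\dot U$ and satisfies Theorem \ref{thm:main}(2).
\end{theorem}

Part (1) of the next corollary settles the conjecture of \cite{AKW}.\footnote{We follow \cite{AGW} in recovering link homology as the homology of the spectrum. The cohomological convention of \cite{AKW} results from transposing all correspondences. Section \ref{sec:alg} is invariant under transposition, so this only exchanges left and right modules.}

\begin{corollary}\label{cor:main}
Let $L$ be the closure of an $(n,n)$-tangle.
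\begin{enumerate}
\item There are $G$-equivariant self-maps $E^{(a)},F^{(a)},K^{\pm1}$ of $\X(L)$ which satisfy all relations of the quantum group up to equivariant homotopy. For $G=\{1\}$ there are self-maps with $[E,F]\simeq H$, $[H,E]\simeq 2E$, and $[H,F]\simeq-2F$.
\item $\X(L;\lambda)\simeq\X(L;-\lambda)$ as spectra with $G$-action.
\item After inverting the quantum integers $[1],\dots,[n]$, the map $F$ exhibits $\X(L;\lambda+2)$ as a wedge summand of $\X(L;\lambda)$ for every $\lambda\ge0$.
\end{enumerate}
\end{corollary}

The action on $\qTHH$ is obtained through \eqref{eq:AGW}, which we use as an input. We do not construct spectral bimodules with traces $E$ and $F$, and we do not compare our maps with those of \cite{AKWsl2}. As in \cite{AKW,AKWsl2}, cobordism maps are attached to sequences of elementary moves, and we do not address their isotopy invariance. A different approach to representation theory over $\Sph$ is due to Hu, Kriz, and Somberg \cite{HKS}.

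\subsection{An overview of the proof of Theorem \ref{thm:main}}
The formulas for $E$ and $F$ involve cancelling signs, which is the source of the difficulty in \cite{AKWsl2}. We avoid them by lifting the commutant of the quantum group, whose formulas are positive. In \cite{BPW} the action on homology arises because the annular theory factors through the Temperley-Lieb category. We show that the same is true one level higher, by constructing the diagram
\[
\begin{tikzcd}[column sep=large]
 & \T \ar[r]\ar[d,"\V"] & \LMod_{\UU}\ar[d]\\
\cube^N \ar[r,"\F_D"']\ar[ur,dashed] & \B \ar[r,"\K_G"'] & \Mod_R.
\end{tikzcd}
\]
The bottom row defines $\X(L)$ from an $N$-crossing diagram $D$, using a Burnside category $\B$. The category $\T$ is a version of $\B$ in which correspondences carry Temperley-Lieb diagrams. We define $\UU$ to be the endomorphism algebra of $\K_G\circ\V$, so the square exists formally. Two things must be proved. The first is that $\UU$ has the stated homotopy groups. This follows in Section \ref{sec:spectral} from an $\Ext$ computation in Section \ref{sec:alg}. The second is that the dashed arrow exists, which is shown in Section \ref{sec:lift}. Theorem \ref{thm:dot} is proved in Section \ref{sec:dot}, on which the earlier sections do not depend.

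\section{Algebraic background}\label{sec:alg}

\subsection{The Temperley-Lieb category}
A \emph{diagram} from $m$ to $n$ is a crossingless matching of $m$ points on the bottom and $n$ points on the top of a rectangle. Let $\TL$ be the $\kk$-linear category with basis the diagrams, in which closed loops evaluate to $q+q^{-1}$. A \emph{cup diagram} has no arc with both ends on the bottom, and a \emph{cap diagram} has no arc with both ends on the top. Each class is closed under composition, and every diagram is uniquely a cap diagram followed by a cup diagram. Let $\TL^-\subset\TL$ be the subcategory spanned by cap diagrams.

Let $V(n)$ be the free $\kk$-module on words $\varepsilon\in\{+,-\}^n$. The \emph{weight} of a word is the sum of its letters, read as $\pm1$. An orientation $o$ of a planar tangle determines words $s(o)$ and $t(o)$ on the bottom and top, with $+$ meaning upward. Let $r(o)$ be the number of maxima traversed from left to right, minus the number of such minima. This integer is invariant under isotopy, is additive under stacking, and takes the values $\pm1$ on the two orientations of a loop. Hence
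\[
V(d)\,\varepsilon=\sum_{o:\,s(o)=\varepsilon}q^{r(o)}\,t(o),
\]
summed over orientations of $d$, defines a $\TL$-module $V$. The cup gives $(+-)+q^{-1}(-+)$, and the cap sends $(+-)\mapsto q$ and $(-+)\mapsto1$. This is the functor of \cite[Appendix A.1]{BPW}.

Write $\varepsilon^{(i)}$ for $\varepsilon$ with its $i$-th letter reversed. The quantum group acts by
\[
E\varepsilon=\sum_{\varepsilon_i=-}(-1)^{i-1}q^{\sum_{j>i}\varepsilon_j}\varepsilon^{(i)},\qquad
F\varepsilon=\sum_{\varepsilon_i=+}(-1)^{i-1}q^{-\sum_{j<i}\varepsilon_j}\varepsilon^{(i)},
\]
with $1_\lambda$ the projection to weight $\lambda$, on which $K=q^\lambda$. This action commutes with $\TL$. The divided power $E^{(a)}$ is the sum over all ways of changing $a$ minus signs to plus signs, each with a coefficient in $\pm G$, and similarly for $F^{(a)}$.

For $0\le j\le l$, let $u_{l,j}$ be the word consisting of $j$ minus signs followed by $l-j$ plus signs. The following basis is essentially that of Frenkel and Khovanov \cite{FK}.

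\begin{lemma}\label{lem:basis}
The vectors $V(c)u_{l,j}$, with $c$ a cup diagram from $l$ to $n$, form a basis of $V(n)$. The functionals $u_{l,j}^*\circ V(c)$, with $c$ a cap diagram from $n$ to $l$, form a basis of its dual.
\end{lemma}
\begin{proof}
Read $+$ as an opening and $-$ as a closing parenthesis. The matched pairs of a word form a cup diagram $c$, and the unmatched letters spell some $u_{l,j}$. This is a bijection between words and pairs $(c,u_{l,j})$. The corresponding word occurs in $V(c)u_{l,j}$ with a unit coefficient. All other terms come from reversing cups, so they are lexicographically smaller for the order $-<+$. The first statement follows by triangularity, and the second by reflection.
\end{proof}

\begin{lemma}\label{lem:support}
The functor $V$ is faithful. If $f\in\TL(m,n)$ and every nonzero entry of the matrix $V(f)$ occurs at a nonzero entry of $V(d)$, for a diagram $d$, then $f\in\kk d$.
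\end{lemma}
\begin{proof}
Bending the bottom endpoints to the top reindexes matrix entries and rescales them by powers of $q$, so we may assume $m=0$. Faithfulness is then the case $l=0$ of Lemma \ref{lem:basis}.

The vector $V(f)$ is killed by $E$ and is supported on the orientations of $d$. Let $o,o'$ be orientations differing on one arc, and let $\varepsilon$ be the word which is $++$ on that arc and agrees with $o$ elsewhere. Then $\varepsilon$ occurs with unit coefficient in $Et(o)$ and $Et(o')$, and does not occur in $Et(o'')$ for any other orientation $o''$. So each coefficient of $V(f)$ determines all the others. Since $V(d)$ satisfies the same equations and has unit coefficients, $V(f)\in\kk V(d)$.
\end{proof}

\subsection{Endomorphisms of tensor space}
For $0\le n\le\infty$, let $\TL_{\le n}$ be the full subcategory on the integers $m\le n$. The next proposition is a form of the familiar tilting property of tensor space; compare \cite{Don,AST}. We prove it because we need arbitrary coefficients.

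\begin{proposition}\label{prop:ext}
For every $\kk$-module $N$ we have $\Ext^i_{\TL_{\le n}}(V,V\otimes_\kk N)=0$ for $i>0$, and
\[
\Hom_{\TL_{\le n}}(V,V\otimes_\kk N)=\prod_{0\le a,b\le m\le n}N\cdot F^{(a)}1_mE^{(b)}\cong \prod_{0\le a,b\le m\le n}N .
\]
In particular, $\End_{\TL_{\le n}}(V)$ is $S_n$ for finite $n$ and is $S_\infty:=\widehat U$ for $n=\infty$.
\end{proposition}
\begin{proof}
We restrict all categories to objects at most $n$ and omit this from the notation. Let $\kk_l$ be the $\TL^-$-module which is $\kk$ at $l$ and zero elsewhere, and set $\Delta_l=\TL\otimes_{\TL^-}\kk_l$. By unique factorization, $\TL$ is free as a right $\TL^-$-module, and $\Delta_l(m)$ has as basis the cup diagrams from $l$ to $m$. The second half of Lemma \ref{lem:basis} gives an isomorphism of $\TL^-$-modules
\[
V\otimes_\kk N\cong\prod_m\Hom_\kk\big(\TL^-(-,m),N^{m+1}\big).
\]
Since $\TL^-(-,m)$ takes values in free $\kk$-modules, the two adjunctions give
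\begin{equation}\label{eq:delta}
\mathrm{RHom}_{\TL}(\Delta_l,V\otimes_\kk N)\simeq\prod_m\mathrm{RHom}_\kk(\kk_l(m),N^{m+1})\simeq N^{l+1}.
\end{equation}
This identification records the coefficients of the words $u_{l,i}$ in the image of the generator.

Let $V^{\le l}$ be the span of the basis vectors $V(c)u_{l',j}$ with $l'\le l$. It is a submodule, by unique factorization and Lemma \ref{lem:basis}. The quotient $V^{\le l}/V^{\le l-1}$ vanishes on objects less than $l$. The vectors $u_{l,j}$ therefore define a map to it from $\Delta_l^{\oplus(l+1)}$, which is a bijection on bases.

By \eqref{eq:delta} and induction, $\Ext^i(V^{\le l},V\otimes_\kk N)=0$ for $i>0$. Moreover, restriction from $V^{\le l}$ to $V^{\le l-1}$ is surjective on $\Hom(-,V\otimes_\kk N)$, and its kernel is the module of $(l+1)\times(l+1)$ matrices over $N$. The operator $F^{(a)}1_lE^{(b)}$ kills $V^{\le l-1}$, which has no vectors of weight $l$. Its matrix $\big(u_{l,i}^*F^{(a)}1_lE^{(b)}u_{l,j}\big)_{i,j}$ is a unit in position $(a,b)$ and zero elsewhere. This proves the proposition for finite $n$. The case $n=\infty$ follows from the Milnor sequence, since the restriction maps are surjective.
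\end{proof}

\section{A spectral lift of the completed quantum group}\label{sec:spectral}

\subsection{Burnside categories with diagrams}

\begin{definition}
Let $\T$ be the following $(2,1)$-category.
\begin{itemize}
\item An object is a finite set $X$ with a function $\nu:X\to\N$. We write $m$ for the one-point set with $\nu=m$.
\item A morphism $X\to Y$ is a correspondence of finite sets $X\xleftarrow{s}A\xrightarrow{t}Y$ in which each $a\in A$ carries a \emph{label} $w(a)\in G$ and a diagram $d(a)$ from $\nu(s(a))$ to $\nu(t(a))$.
\item A $2$-morphism is a bijection preserving $s,t,w$, and $d$.
\item The composite $A'\circ A$ consists of triples $(a',a,o)$, where $s(a')=t(a)$ and $o$ is an orientation of the closed loops formed by stacking $d(a')$ on $d(a)$. Its label is $w(a')w(a)q^{r(o)}$, and its diagram is what remains after erasing the loops.
\end{itemize}
Both bracketings of a triple composite are identified with the set of composable triples equipped with an orientation of all loops in the triple stack. This defines the associator, and the same description of longer composites gives the pentagon axiom. Let $\T_n$ be the full subcategory where $\nu\le n$, and set $\B=\T_0$.
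\end{definition}

We regard these as $\infty$-categories. Disjoint union is both a product and a coproduct, so they are semiadditive. A morphism of $\B$ has a matrix over $\kk$, obtained by summing labels.

Define $\V:\T\to\B$ by
\[
\V(X)=\{(x,\varepsilon): x\in X,\ \varepsilon\in\{+,-\}^{\nu(x)}\},\qquad
\V(A)=\{(a,o): o\text{ an orientation of }d(a)\}.
\]
The element $(a,o)$ has source $(s(a),s(o))$, target $(t(a),t(o))$, and label $w(a)q^{r(o)}$. Both $\V(A'\circ A)$ and $\V(A')\circ\V(A)$ are the set of composable pairs with an orientation of the stacked tangle, so $\V$ is a functor. It is \emph{faithful on $2$-morphisms}, because every diagram has an orientation.

Multiplying all labels by $g\in G$ defines a strict action of the commutative monoidal groupoid $BG$ on $\T$ and on $\B$, and $\V$ is equivariant.

The assignment $X\mapsto X\times G$ identifies $\B$ with the finitely generated part of the free $G$-Burnside category of \cite[Section 6.1]{AGW}. Elmendorf-Mandell $K$-theory gives a functor $\K:\B\to\Sp$ with $\K(X)\simeq\bigvee_{X\times G}\Sph$, which induces on $H_0$ the matrix of each correspondence \cite[Section 7.1]{AGW}. In particular, $\K$ preserves finite sums. The functor $\K_G:\B\to\Fun(BG,\Sp)=\Mod_R$ of \cite[Proposition 7.3]{AGW} is, by its construction, adjoint to $BG\times\B\to\B\xrightarrow{\K}\Sp$.

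\subsection{Defining $\UU$}
Let $\M_n=\Fun^{\oplus}(\T_n,\Sp)$ be the presentable stable $\infty$-category of functors preserving finite sums. Precomposition gives an action of $BG$ on $\M_n$. This makes $\M_n$ an $R$-linear category, that is, a module over $\Fun(BG,\Sp)=\Mod_R$.

\begin{definition}
Set $\VV=\K\circ\V\in\M_n$, and let $\UU_n=\End_{\M_n}(\VV)$ be its endomorphism $R$-algebra. Write $\UU=\UU_\infty$ and $\M=\M_\infty$.
\end{definition}

Restriction gives algebra maps $\UU\to\UU_n$. The action $BG\times\T_n\to\T_n$ induces an $R$-linear functor $\M_n\to\Fun(\T_n,\Mod_R)$ taking $\VV$ to $\K_G\circ\V$. Since $\VV$ is a module over its endomorphism algebra, $\K_G\circ\V$ lifts to a functor
\begin{equation}\label{eq:lift}
\T_n\longrightarrow\LMod_{\UU_n}.
\end{equation}

\begin{lemma}\label{lem:discrete}
For a $\kk$-module $N$, the spectrum $\Hom_{\M_n}(\VV,\VV\otimes_RHN)$ is discrete, with $\pi_0=\Hom_{\TL_{\le n}}(V,V\otimes_\kk N)$.
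\end{lemma}
\begin{proof}
As $\T_n$ is semiadditive, its mapping spaces are commutative monoids \cite[Section 2]{GGN}. Let $h^X(Y)$ be the spectrum associated with $\T_n(X,Y)$. By the Yoneda lemma, $h^X\in\M_n$ corepresents evaluation at $X$. Thus the $h^m$ are compact generators.

The groupoid $\T_n(m,m')$ consists of finite sets over the set of labelled diagrams. By the Barratt-Priddy-Quillen theorem \cite{Seg}, $h^m(m')$ is a wedge of spheres indexed by labelled diagrams. So the compact generators $H\Z\wedge h^m$ of the category of $H\Z$-modules in $\M_n$ have discrete mapping spectra, and they span the category $\TL_{\le n}$, up to variance. By \cite[Theorem 5.1.1]{SS}, this category of $H\Z$-modules is the derived category of $\TL_{\le n}$-modules.

Under this equivalence $H\Z\wedge\VV$ is $V$, and $\VV\otimes_RHN$ is $V\otimes_\kk N$. Extension of scalars identifies the spectrum in question with $\mathrm{RHom}(V,V\otimes_\kk N)$, and Proposition \ref{prop:ext} applies.
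\end{proof}

\begin{proposition}\label{prop:flat}
For $0\le n\le\infty$, the action on $H_0\VV$ gives a ring isomorphism $\pi_0\UU_n\cong S_n$, and the multiplication map $S_n\otimes\pi_*\Sph\to\pi_*\UU_n$ is an isomorphism. The $R$-module $\UU_n$ is flat. For finite $n$ it is free of rank $\sum_{m\le n}(m+1)^2$.
\end{proposition}
\begin{proof}
Consider the exact functor $\Phi(Y)=\Hom_{\M_n}(\VV,\VV\otimes_RY)$ on $R$-modules. The values of $\VV$ are finite free $R$-modules, so $\UU_n=\lim_j\Phi(\tau_{\le j}R)$. The $j$-th layer of this tower is $\Sigma^j\Phi(H(\kk\otimes\pi_j\Sph))$. By Lemma \ref{lem:discrete} and Proposition \ref{prop:ext}, it has a single homotopy group, in degree $j$. This group is $S_n\otimes\pi_j\Sph$, because tensoring with a finitely generated abelian group commutes with products. The tower is therefore the Postnikov tower of $\UU_n$.

For $\alpha\in\pi_j\Sph$, the corresponding map $\Sigma^j\Sph\to\Sigma^jH\pi_j\Sph$ factors through $\Sigma^jH\Z$. Hence $u\cdot\alpha$ corresponds to $u\otimes\alpha$, which identifies the multiplication map. Finally, $S_n$ is a product of copies of the Noetherian ring $\kk$, so it is flat. For finite $n$, a basis of $S_n$ defines a map from a free $R$-module to $\UU_n$ which is an isomorphism on homotopy groups.
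\end{proof}

\begin{remark}
Applying \eqref{eq:AGW} to the identity tangle gives $\VV(m)\simeq\qTHH(\mathcal{A}^m\wedge R)$. Thus $\UU$ is the algebra of all operations on $\qTHH$ of the spectral platform algebras that commute coherently with $\T$. By Proposition \ref{prop:flat}, such an operation is determined up to homotopy by its effect on homology.
\end{remark}

\section{Lifting the cube of resolutions, and proof of Theorem \ref{thm:main}}\label{sec:lift}

\subsection{The quantum annular Burnside functor}
Let $D$ be an annular link diagram with $N$ crossings, $N_+$ of them positive. The construction of \cite{AGW} uses an auxiliary choice of generators $\Psi$ and produces a functor $\F_D:\cube^N\to\B$ such that
\[
\X(L)\simeq\Sigma^{-N_+}\operatorname{tcof}(\K_G\circ\F_D).
\]
Here $\operatorname{tcof}$ is the total cofiber, or iterated mapping cone \cite[Definition 7.13]{AGW}. The functor for general $G$ is obtained from the one for $G=\Z$ by reducing labels \cite[Proposition 6.20]{AGW}. Reduction of labels also makes sense in $\T$ and commutes with $\V$. It therefore suffices to construct all lifts to $\T$ for $G=\Z$, which we assume until Section \ref{sec:finish}.

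The set $\F_D(v)$ consists of the labellings of the trivial circles of the resolution $D_v$ by $\{\mathbf 1,\mathbf x\}$ and of its essential circles by $\{+,-\}$. Let $X_v$ be the set of labellings of the trivial circles alone, with $\nu$ equal to the number of essential circles. Ordering the essential circles from the inside out gives $\F_D(v)=\V(X_v)$. The matrix of an edge $v\to v'$ then has a \emph{block} for each pair in $X_{v'}\times X_v$. We use the following known facts.

\begin{itemize}
\item[(F1)] The matrix of an edge is the quantum annular map of its saddle. For a saddle or an isotopy, this matrix is obtained from the ordinary annular one, whose entries are $0$ or $1$, by multiplying entries by powers of $q$ \cite[Proposition 5.20, Definition 6.19]{AGW}.
\item[(F2)] Every block of the quantum annular map of a cobordism is $V(f)$ for some morphism $f$ of $\TL$. Indeed, a block is the map of a dotted cobordism between standard essential circles, and \cite[Theorem 6.3]{BPW} applies.
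\item[(F3)] In a composite along a square face, two distinct elements can have the same source, target, and label only if the two saddles form a connected genus one surface with trivial boundary circles and winding number zero. The face bijection is then given by the ladybug rule on that component and by the identity on the labels of all other circles \cite[Proposition 5.20, Definition 6.19]{AGW}.
\end{itemize}

\begin{definition}
A cube $\F:\cube^N\to\B$, with identifications $\F(v)=\V(X_v)$ for objects $X_v$ of $\T$, is \emph{admissible} if it satisfies the following.
\begin{itemize}
\item[(A1)] Each block of each edge is zero or $q^\ell V(d)$ for a diagram $d$.
\item[(A2)] For each square face, either (a) the elements of the two composites are determined by their source, target, and label, or (b) all diagrams on its four edges are identities, and the face bijection does not depend on the word $\varepsilon$.
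\end{itemize}
\end{definition}

\begin{lemma}\label{lem:admissible}
The cube $\F_D$ is admissible.
\end{lemma}
\begin{proof}
By the formulas for annular saddle maps \cite[Section 5.1]{AGW}, at $q=1$ every nonzero block is $V(d)$. The diagram $d$ is a single cap if two essential circles merge, a single cup if two are created, and the identity otherwise. By (F1), (F2), and Lemma \ref{lem:support}, the block for $G=\Z$ is a multiple of $V(d)$. Its nonzero entries are powers of $q$, so (A1) holds.

If a face does not satisfy (a), we are in the situation of (F3). Since the winding number is zero, every circle involved in the two saddles is trivial at all four vertices. Thus (b) holds.
\end{proof}

\begin{proposition}\label{prop:lift}
An admissible cube $\F$ is isomorphic to $\V\circ\widetilde\F$ for a cube $\widetilde\F:\cube^N\to\T$ with $\widetilde\F(v)=X_v$. On each edge, $\widetilde\F$ has one element with diagram $d$ and label $q^\ell$ for every nonzero block $q^\ell V(d)$. Such a lift is unique up to isomorphism.
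\end{proposition}
\begin{proof}
Define $\widetilde\F$ on vertices and edges as stated. For an edge $e$ there is a unique isomorphism $\V\widetilde\F(e)\cong\F(e)$, since the common matrix has entries $0$ or powers of $q$.

Let $A$ and $A'$ be the two composites in $\T$ along a square face, and let $\varphi:\V(A)\to\V(A')$ be the face bijection of $\F$. We claim that $\varphi=\V(\alpha)$ for some $\alpha:A\to A'$. The matrices of $\V(A)$ and $\V(A')$ agree. By Lemma \ref{lem:support}, the sums $\sum w(a)d(a)$ for $A$ and $A'$ agree in every block. Labelled diagrams are linearly independent over $\Z$, so some $2$-morphism $\alpha:A\to A'$ exists. In case (a) there is only one $2$-morphism $\V(A)\to\V(A')$, so $\varphi=\V(\alpha)$. In case (b), an element of $\V(A)$ is an element of $A$ together with a word, and the claim is the stated independence of $\varepsilon$.

We now extend along maximal chains, as in \cite[Proposition 4.3]{LLScube}. For each $u\le v$, choose a path of edges from $u$ to $v$ and let $\widetilde\F(u\to v)$ be the composite along it. The composition isomorphisms of $\F$ identify $\V\widetilde\F(u\to v)$ with $\F(u\to v)$. Any two paths are related by moves across square faces. So each composition isomorphism of $\F$, transported through these identifications, is a composite of face bijections and hence is in the image of $\V$. As $\V$ is faithful on $2$-morphisms, its preimage is unique, and the preimages inherit the coherence condition from $\F$. The same argument lifts the comparison between any two lifts, which proves uniqueness.
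\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The algebras $\UU$ and $\UU_n$ have the required form by Proposition \ref{prop:flat}. Compose $\widetilde\F_D$ with \eqref{eq:lift}, take the total cofiber in $\LMod_\UU$, and desuspend $N_+$ times. The forgetful functor preserves colimits, so the underlying $R$-module is $\X(L)$. We transport this structure to $\qTHH$ along \eqref{eq:AGW}. Every resolution of the closure of an $(n,n)$-tangle has at most $n$ essential circles. Hence $\widetilde\F_D$ lands in $\T_n$, which proves (3).

For (1), smashing with $H\Z$ yields a cube of discrete modules, and an endomorphism of such a cube is determined by its effect on $H_0$ at the vertices. By Proposition \ref{prop:flat}, an element of $\pi_0\UU$ acts there by the formulas of Section \ref{sec:alg}, which are those of \cite{BPW}. The quantum degree of a generator depends only on its vertex and its image in $X_v$, so $\widetilde\F_D$ splits according to quantum degree. The functor $\V$ splits according to the weight of words, which is the annular degree. The resulting projections of $\VV$ represent the idempotents $1_\lambda$.

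For (2), we check that the equivalences in \cite[Proposition 7.14]{AGW} lift to $\T$.

\emph{Isotopies and choices of generators.} Suppose we change $\Psi$, perform a planar isotopy, or move an arc or a crossing across the seam. The two Burnside cubes are then opposite faces of an $(N+1)$-cube whose remaining edges are induced by isotopies, up to powers of $q$; see also \cite[Propositions 4.3 and 4.4]{AKW}. By (F1), (F2), and Lemma \ref{lem:support}, the nonzero blocks of the new edges have the form $q^\ell V(\mathrm{id})$. The new faces contain only one saddle, so they satisfy (a). The $(N+1)$-cube is thus admissible, and its lift is an equivalence between the lifts of the two faces.

\emph{Reidemeister moves.} Consider a move of type I, type II, or braid-like type III, in a disk disjoint from the seam. The invariance proof of \cite[Section 6]{LS}, which is the one used in \cite{AKW,AGW}, begins with the diagram having more crossings and repeatedly deletes generators spanning an acyclic subcomplex or quotient complex. Each deleted set is specified by the resolutions of the crossings in the disk and the labels of circles contained in the disk. The surviving generators lie on one face and are identified with those of the other diagram by an isotopy, after forgetting at most one small circle with a fixed label.

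Circles in the disk are trivial. So at each step the relevant subcomplex is spanned by the sets $\V(Y_v)$, for subsets $Y_v\subset X_v$. Since every diagram has an orientation, the $Y_v$ are closed under the edges of the lifted cube $\widetilde\F$. Restricting correspondences gives natural transformations of cubes in $\T$,
\[
\widetilde\F|_Y\longrightarrow\widetilde\F\longrightarrow\widetilde\F|_{X\setminus Y}.
\]
These induce maps of bounded below $\UU$-modules realizing the short exact sequence of chain complexes. If one outer complex is acyclic, the map involving the other is an equivalence by Whitehead's theorem. Both restrictions of the cube remain admissible, so the final identification lifts by the previous case. This proves invariance.

\emph{Morse moves.} A saddle from $D$ to $D'$ is one direction in the cube of a diagram with an additional crossing. That cube lifts by Lemma \ref{lem:admissible} and Proposition \ref{prop:lift}. Adding a small trivial circle away from the seam replaces $\widetilde\F_D$ by the sum of two copies of itself. The birth is the inclusion of the copy labelled $\mathbf 1$, and the death is the projection to the copy labelled $\mathbf x$. All three are maps of cubes in $\T$, so they induce maps of $\UU$-modules.
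\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The module structure gives a ring map $\widehat U\to\pi_0\End_R(\X(L))$. This proves (1), with $H=\sum_\lambda\lambda1_\lambda$.

Lusztig's braid operator and its inverse \cite[Section 5.2]{Lus} are integral combinations of divided powers on each weight space. They define mutually inverse elements of $\widehat U$ exchanging $1_\lambda$ and $1_{-\lambda}$, which proves (2).

For (3), we have in $S_n$ the identity
\[
\prod_{m}\Big(EF-\big[\tfrac{m-\lambda}{2}\big]\big[\tfrac{m+\lambda+2}{2}\big]\Big)1_{\lambda+2}=0,
\]
where $\lambda+2\le m\le n$ and $m\equiv\lambda\pmod 2$. Indeed, over $\mathbb{Q}(q)$ the $m$-th factor kills the weight $\lambda+2$ space of the irreducible module of highest weight $m$. So the identity holds over $\Z[q^{\pm1}]$, and hence over $\kk$. After localization the constant term of this polynomial in $EF$ is a unit. Thus $EF$ is an equivalence on $\X(L;\lambda+2)$, and $F$ has a left inverse.
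\end{proof}

\section{Removing the completion, and proof of Theorem \ref{thm:dot}}\label{sec:dot}

Inside $\widehat U$, the elements of $\dot U$ change only boundedly many letters of a word. To impose this condition on $\UU$, we write $\UU$ as the dual of a bialgebra and take the functionals that are continuous for an adic filtration. We use Day convolution and endomorphism objects as developed in \cite[Sections 4.8.1 and 4.7.1]{Lur}. Write $\Alg_R$ for the symmetric monoidal $\infty$-category of $R$-algebras.

\subsection{A spectral coordinate ring}
Put $p=-q$, and let $O$ be the $\kk$-algebra generated by $a,b,c,d$ subject to
\begin{equation}\label{eq:O}
\begin{gathered}
ba=p\,ab,\quad ca=p\,ac,\quad db=p\,bd,\quad dc=p\,cd,\quad bc=cb,\\
ad-p^{-1}bc=1=da-p\,bc.
\end{gathered}
\end{equation}
This is the coordinate ring of quantum $SL_2$ with parameter $p$. It has the basis $b^ic^ja^s$ ($i,j,s\ge0$) together with $b^ic^jd^s$ ($i,j\ge0$, $s>0$); see \cite[Section 4.1]{KS}. Let $I=(b,c)$, so that $O/I=\kk[z^{\pm1}]$ with $z=a=d^{-1}$. The following is a spectral version of the usual Tannakian construction of $O$ \cite{Man}.

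\begin{lemma}\label{lem:O}
There are a connective coalgebra $\OO$ in $\Alg_R$, a map $\OO\to R[z^{\pm1}]$ of such coalgebras, and an equivalence of algebras $\Hom_R(\OO,R)\simeq\UU$. Smashing the map with $H\Z$ gives $O\to O/I$.
\end{lemma}
\begin{proof}
Give $\T$ the monoidal structure in which sets and correspondences are multiplied, labels are multiplied, and diagrams are juxtaposed. This structure is $BG$-bilinear and $\V$ is monoidal, all structure isomorphisms being rebracketings of tuples. Day convolution makes $\M$ an $R$-linear monoidal category. Left Kan extension along $\V$ gives an $R$-linear monoidal functor
\[
\omega:\M\to\Fun^\oplus(\B,\Sp)\simeq\Mod_R.
\]
The last equivalence holds because the unit $h^0$ is a compact generator with endomorphism algebra $R$. The map $h^0\to\K$ classifying the generator is a homology isomorphism of connective objects, so it is an equivalence. The right adjoint of $\omega$ is precomposition with $\V$, and is therefore $Y\mapsto\VV\otimes_RY$. It is lax monoidal and $R$-linear. So $\VV$ is an algebra in $\M$, and $\OO:=\omega(\VV)$ is a connective $R$-algebra satisfying
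\[
\Map_\M(\VV,\VV\otimes_RY)\simeq\Map_R(\OO,Y),\qquad
\Map_{\Alg(\M)}(\VV,\VV\otimes_RY)\simeq\Map_{\Alg_R}(\OO,Y)
\]
for modules and algebras $Y$, respectively.

The second equivalence says that $\OO$ is a coendomorphism object of $\VV$ for the action of $\Alg_R$ on $\Alg(\M)$. By the dual of \cite[Section 4.7.1]{Lur}, it is the universal coalgebra in $\Alg_R$ coacting on $\VV$. The dual algebra $\Hom_R(\OO,R)$ acts on $\VV$, and the first equivalence identifies it with $\UU$. Weights add under juxtaposition, so $\VV$ is a $\Z$-graded algebra. The corresponding coaction of $R[z^{\pm1}]$ is classified by a map $\OO\to R[z^{\pm1}]$.

By Lemma \ref{lem:discrete}, $\mathrm{RHom}_\kk(H\Z\wedge\OO,N)$ is discrete for every $\kk$-module $N$. Taking $N$ injective shows that $H\Z\wedge\OO$ is discrete, and it corepresents $N\mapsto\Hom_\TL(V,V\otimes_\kk N)$. It is therefore spanned by matrix coefficients $x_{\varepsilon'\varepsilon}$, multiplied by concatenation, modulo the relations expressing compatibility with diagrams. These relations are generated, as an ideal, by those for one cup and one cap. With $(a,b,c,d)=(x_{++},x_{+-},x_{-+},x_{--})$, the cup gives
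\[
ab+q^{-1}ba=0=cd+q^{-1}dc,\qquad ad+q^{-1}bc=1=da+q\,cb,
\]
and the cap gives
\[
q\,ac+ca=0=q\,bd+db,\qquad ad+q^{-1}cb=1=da+q\,bc.
\]
These are the relations \eqref{eq:O}. The weight coaction sends $a,b,c,d$ to $z,0,0,z^{-1}$.
\end{proof}

\subsection{The adic filtration}
Let $\Fil$ be the category of towers $F^0\leftarrow F^1\leftarrow\cdots$ of $R$-modules, with Day convolution. The functor $F^\bullet\mapsto(F^0\to F^0/F^1)$ is symmetric monoidal for the pointwise tensor product of arrows. It induces a symmetric monoidal functor from $\Alg(\Fil)$ to the category of arrows in $\Alg_R$. This functor is accessible and preserves limits, so it has a left adjoint $\Lambda$. The next lemma is standard, and we include a proof.

\begin{lemma}\label{lem:adic}
If $P\to Q$ is a map of $R$-algebras with fiber $J$, then $\Lambda(P\to Q)^r\simeq J^{\otimes_Pr}$ naturally. In particular, $\Lambda(P\to Q)^0\simeq P$.
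\end{lemma}
\begin{proof}
The unit of the adjunction and the multiplication of $\Lambda(P\to Q)$ give a natural map $J^{\otimes_Pr}\to\Lambda(P\to Q)^r$. Both sides commute with geometric realizations. The functor $(P\to Q)\mapsto(P,J)$ to pairs of modules is monadic, and its left adjoint sends $(M,M')$ to the projection of tensor algebras $T(M\oplus M')\to T(M)$. By the bar resolution it suffices to treat these arrows.

For such an arrow, $\Lambda$ is the free filtered algebra on $M$ in filtration $0$ and $M'$ in filtration $1$. Its $r$-th term is the sum of the words with at least $r$ letters $M'$. On the other hand, $J=P\otimes M'\otimes T(M)$, so $J^{\otimes_Pr}=P\otimes(M'\otimes T(M))^{\otimes r}$ is the same sum.
\end{proof}

The left adjoint of a monoidal functor is oplax monoidal \cite{HHLN}, so it preserves coalgebras. Hence $F^\bullet\OO:=\Lambda(\OO\to R[z^{\pm1}])$ is a filtered coalgebra whose underlying coalgebra is $\OO$.

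\begin{lemma}\label{lem:pro}
For every $\kk$-module $N$, the spectrum $\colim_r\Hom_R(\OO/F^r\OO,HN)$ is discrete, with $\pi_0=\colim_r\Hom_\kk(O/I^r,N)$.
\end{lemma}
\begin{proof}
Let $C=\kk[b,c]\subset O$ and $J=(b,c)\subset C$. The basis of $O$ shows that $O$ is a free left $C$-module and that $I=J\otimes_CO$. So Lemma \ref{lem:adic} gives an equivalence of towers
\[
H\Z\wedge(\OO/F^r\OO)\simeq C_r\otimes_CO,\qquad C_r:=\operatorname{cofib}\big(J^{\otimes^{L}_Cr}\to C\big).
\]
Grade $C$ by polynomial degree. We have $H_0(C_r)=C/J^r$. For $i>0$, the module $H_i(C_r)$ is finitely generated and vanishes after inverting $b$ or $c$, so it occupies finitely many degrees. It also vanishes in degrees less than $r$, because the homology of $J^{\otimes^L_Cr}$ does. Therefore $H_i(C_{r'})\to H_i(C_r)$ is zero for $r'\gg r$.

In the colimit of the universal coefficient spectral sequences, only the terms $\Ext^*_\kk(O/I^r,N)$ remain. The $\kk$-modules $O/I^r$ are free, which gives the lemma.
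\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:dot}]
For a commutative $R$-algebra $Y$, let $Y(r)\in\Fil$ be $Y$ in positions at most $r$ and zero beyond. Then $r\mapsto Y(r)$ is a lax monoidal functor on $(\N,\le,+)$, and
\[
\Hom_\Fil(F^\bullet\OO,Y(r))=\Hom_R(\OO/F^{r+1}\OO,Y).
\]
Since $F^\bullet\OO$ is a coalgebra, these spectra form an increasingly filtered algebra under convolution. Its colimit maps to the algebra $\Hom_R(\OO,Y)$, naturally in $Y$. We obtain a map of $R$-algebras
\[
\DD:=\lim_j\,\colim_r\Hom_R(\OO/F^r\OO,\tau_{\le j}R)\longrightarrow\lim_j\Hom_R(\OO,\tau_{\le j}R)\simeq\UU.
\]
By Lemma \ref{lem:pro} and the argument of Proposition \ref{prop:flat}, we have $\pi_*\DD\cong\mathcal D\otimes\pi_*\Sph$. Here $\mathcal D\subset\Hom_\kk(O,\kk)=\widehat U$ consists of the functionals vanishing on some power of $I$.

We claim that $1_\mu\mathcal D1_\lambda=1_\mu\dot U1_\lambda$. Grade $O$ by the weights of the two words in $x_{\varepsilon'\varepsilon}$. In bidegree $(\mu,\lambda)$ there is exactly one basis monomial $m_{ij}$, of the form $b^ic^ja^s$ or $b^ic^jd^s$, for each pair $(i,j)$ with $2(i-j)=\mu-\lambda$. In this bidegree $I^r$ is spanned by the $m_{ij}$ with $i+j\ge r$.

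The monomial $m_{ij}$ is the matrix coefficient between two words which differ by changing $i$ minus signs and $j$ plus signs. The operator $F^{(j)}E^{(i)}1_\lambda$ changes at most $i+j$ letters. So it vanishes on $m_{i'j'}$ if $i'+j'>i+j$, and it takes a unit value on $m_{ij}$. By triangularity, these operators form a basis of $1_\mu\mathcal D1_\lambda$. The corresponding elements of $\dot U$ form a basis of $1_\mu\dot U1_\lambda$ by \cite[Section 23.2]{Lus}. This proves the claim.

The idempotents $1_\lambda\in\pi_0\DD$ split off summands $1_\lambda\DD$ of the right module $\DD$. Let $\dot\UU$ be the full $R$-linear subcategory of right $\DD$-modules on these objects. Its morphism spectra $1_\mu\DD1_\lambda$ have homotopy groups $1_\mu\dot U1_\lambda\otimes\pi_*\Sph$. They are therefore free $R$-modules, and $\pi_0\dot\UU=\dot U$.

Restrict the $\UU$-module $\X(L)$ to $\DD$. The functor $-\otimes_\DD\X(L)$ sends $1_\lambda\DD$ to $\X(L;\lambda)$ and defines the required $\dot\UU$-module. This construction is functorial in the $\UU$-module, so the remaining assertions follow from Theorem \ref{thm:main}.
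\end{proof}

\end{document}
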